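\documentclass[10pt,twocolumn,amsmath,amssymb]{revtex4}
\usepackage{bm}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bp}{\boldsymbol{p}}
\newcommand{\bA}{\boldsymbol{A}}

\begin{document}

\title{Exact vortex charges in multiphoton pair production at arbitrary ellipticity and field strength}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The topological charge of the pair-production amplitude in an elliptically polarized electric field is determined analytically, with no restriction on the field strength. On the $n$-photon resonance it counts unit vortices pinned to equally spaced points of the major axis. Their spacing $\omega\sqrt{1-\delta^2}$ depends only on the frequency $\omega$ and the ellipticity $\delta$. There are $n$ of them for scalar pairs, and $n-1$ or $n+1$ for electron-positron pairs with spin along or against the photon helicity. For electron-positron pairs the law is proved for sufficiently long, smooth, chirped pulses, where the occupation tends to one. For scalar pairs it is proved for rectangular pulses with any number of cycles and for long smooth pulses dominated by one resonance. The known rule relating the charge to the photon number is the circular limit of this law. It fails below explicit ellipticities, where the charge drops in steps of two.
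\end{abstract}
\maketitle

\section{Introduction}

Pair creation by an oscillating electric field~\cite{Schwinger,Brezin,Narozhnyi} has much in common with strong-field ionization~\cite{Keldysh}. Both interpolate between multiphoton absorption and tunneling, and both produce rings in momentum space. In both, the phase of the amplitude contains quantized vortices~\cite{Geng,Bechler,Majczak}.

Fan, Zhang, Tang and Xie~\cite{Fan} found numerically that scalar pairs created by $n$ circularly polarized photons carry a topological charge of magnitude $n$, with a sign set by the helicity. For electron-positron pairs with spin projection $S_z$, later work obtained the charge $\pm n-S_z$~\cite{Fan2,Jiang,Wang}. Reference~\cite{Jiang} traced this rule to the combined rotation and time-translation symmetry of a circular field. That symmetry is absent for any other polarization. For linear polarization one finds nodal lines~\cite{Wang}, at positions observed to depend only on the frequency~\cite{LiEPL}. Recent computations show that the central vortex survives in strong circular fields, and that separate vortices appear in elliptical ones~\cite{LiJiang}. To our knowledge, no law for the charge is known at general ellipticity, and the winding of the full amplitude has not been established analytically in strong fields.

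In this work we derive such a law for spin $0$ and spin $1/2$. The key fact is that the Floquet degeneracies lie over a fixed set of transverse momenta at every intensity. A contour that avoids this set keeps its charge when the field is weakened, and in a weak field the charge follows from a product formula.

Several ingredients have antecedents. Our scalar degeneracy analysis extends Ince's argument~\cite{Ince} and uses the theory of the Whittaker-Hill equation~\cite{Magnus,DM1,Hemery}. The scalar product formula with a real argument is due to Djakov and Mityagin~\cite{DM2}. The spinor degeneracy condition has a counterpart in the level crossings of the anisotropic asymmetric quantum Rabi model~\cite{LiBatchelor}. The winding of a reflection amplitude in a spectral gap is known to be a Chern number~\cite{Thouless,Graf}, and such numbers change at band touchings in two-color lattices~\cite{Lohse}. Adiabatic passage along Floquet states is a standard tool of quantum control~\cite{Guerin}.

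We set $\hbar=c=1$. Section~\ref{sec:model} defines the field, the amplitudes and the charge. Section~\ref{sec:results} states and proves the charge law and gives its consequences. Section~\ref{sec:summary} contains a summary and the limitations.

\section{Theoretical model}\label{sec:model}

We neglect backreaction and take a homogeneous pulse of $N$ cycles,
\begin{align}\label{pulse}
e\bA&=a(\tau)\,(\cos x,\ \delta\sin x,\ 0),\notag\\
dx/dt&=\omega(\tau),\qquad \tau=x/2\pi N\in[0,1].
\end{align}
The functions $a$ and $\omega>0$ are twice continuously differentiable. The envelope $a$ vanishes at $\tau=0,1$ and is positive in between. The ellipticity obeys $0<|\delta|\le1$, and the Keldysh parameter $m/\max a$ is arbitrary. We write
\begin{gather}
m_\perp^2=m^2+p_z^2,\qquad E^2=m_\perp^2+p_\perp^2,\notag\\
\eta=\sqrt{1-\delta^2},\qquad \kappa=\eta\omega/2,\qquad P=p_x+i\delta p_y .
\end{gather}

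A scalar mode, to which we assign the spin label $s=0$, obeys
\begin{equation}\label{KG}
\ddot u+\left[m_\perp^2+|\bp_\perp-e\bA|^2\right]u=0 .
\end{equation}
The amplitude $c(\bp)$ is the final positive-frequency coefficient of the normalized solution that starts with negative frequency. It is the complex conjugate of the coefficient $c_{\beta,\bp}$ of Ref.~\cite{Fan}.

For spin $1/2$, the operator $\Sigma_z(m\beta+p_z\alpha_z)/m_\perp$ commutes with the Dirac Hamiltonian at all times. Its eigenvalue $s=\pm1$ is the spin projection $S_z$ of the pair when $p_z=0$. In each eigenspace $(\alpha_x,\alpha_y,\Sigma_z)$ act as Pauli matrices, so
\begin{equation}\label{Dirac}
i\dot\psi=H\psi,\qquad H=\boldsymbol\sigma\cdot(\bp_\perp-e\bA)+s\,m_\perp\sigma_z .
\end{equation}
Let $H_0$ be the free Hamiltonian. We choose its eigenvectors $|\pm\rangle$, with energies $\pm E$, continuous in $\bp$. The amplitude is $c=\langle+|\psi\rangle$ after the pulse, for the solution that starts as $|-\rangle$.

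In both cases $|c|^2$ is the occupation number. On a closed curve $\mathcal C$ where $c\ne0$, the topological charge is
\begin{equation}
l=\frac1{2\pi}\oint_{\mathcal C}d\arg c .
\end{equation}
It is unaffected by phase factors that are continuous on all of momentum space, such as dynamical phases.

We call the field with constant $a$ and $\omega$ \emph{frozen}, and denote its one-cycle propagator by $U$. The frozen Eq.~\eqref{KG} is a Hill equation with spectral parameter $\lambda=m_\perp^2$, for which the following facts are standard~\cite{Magnus}. The edges $\lambda_n^-\le\lambda_n^+$ of the $n$th gap are eigenvalues for the boundary condition $u(x+2\pi)=(-1)^nu(x)$. They depend continuously and monotonically on the potential. Inside the gap $(-1)^n\tr U>2$. At an edge $(-1)^n\tr U=2$, and $U=(-1)^n$ there exactly when the gap is closed. The $n$-photon zone $Z_n$ is the set of momenta with $\lambda_n^-<m_\perp^2<\lambda_n^+$.

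\section{Analytical results}\label{sec:results}

Let $J_k=\{-(k-1),-(k-3),\dots,k-1\}$, which has $k$ elements. Let $W_j$ be the winding number of the projection of $\mathcal C$ on the $(p_x,p_y)$ plane around the point $(j\kappa,0)$. The charge law is
\begin{equation}\label{law}
\boxed{\;l=\sgn\delta\sum_{j\in J_{n_s}}W_j,\qquad n_s=n-s\sgn\delta\;}
\end{equation}
It holds under the following conditions.

\medskip\noindent\textbf{Theorem 1 (electron-positron pairs).}
\emph{Let $\omega(\tau)$ be strictly monotonic with range $[\omega_-,\omega_+]$. Assume:}

(i) \emph{For each $\bp\in\mathcal C$, the only integer in $[2E/\omega_+,2E/\omega_-]$ is $n$, and it is an interior point.}

(ii) \emph{The projection of $\mathcal C$ avoids $(j\kappa,0)$ for all $\omega\in[\omega_-,\omega_+]$ and all integers $|j|\le2(\max_{\mathcal C}E+\max a)/\omega_-$.}

\noindent\emph{Then, for any envelope and peak strength, $|c|^2=1-O(1/N)$ on $\mathcal C$, and Eq.~\eqref{law} holds for $s=\pm1$ and all sufficiently large $N$.}

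\medskip\noindent\textbf{Theorem 2 (scalar pairs).}
(a) \emph{Let $\bA$ follow a frozen field for $N$ full cycles and stay constant before and after. For every $a>0$, every $N\ge1$ and every $\mathcal C\subset Z_n$, Eq.~\eqref{law} holds with $s=0$.}

(b) \emph{For the pulse \eqref{pulse}, with or without chirp, let $e^{\Gamma(\bp,\tau)}$ be the spectral radius of $U$ at the parameters $a(\tau),\omega(\tau)$. Let the projection of $\mathcal C$ avoid $(j\kappa,0)$ for $j\in J_n$ throughout the pulse. Suppose there are continuous functions $\tau_1<\tau_2$ on $\mathcal C$ such that $\bp\in Z_n$ for all $\tau\in[\tau_1,\tau_2]$ and}
\begin{equation}\label{dom}
\int_{\tau_1}^{\tau_2}\Gamma\,d\tau>\frac12\int_0^1\Gamma\,d\tau .
\end{equation}
\emph{Then Eq.~\eqref{law} holds with $s=0$ for all sufficiently large $N$.}

\medskip
Under these assumptions $W_j$ is the same for every frequency in the pulse. The chirp in Theorem 1 may be arbitrarily small.

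In Secs.~\ref{sec:pin}--\ref{sec:scalar}, energies and momenta are measured in units of the instantaneous $\omega$ unless $\omega$ is displayed. With $z=e^{-ix}$, the frozen equations become
\begin{gather}
-u''+\mathcal Vu=\mu u,\qquad \mu=E^2+a^2(1+\delta^2)/2,\notag\\
\mathcal V=a(Pz+\bar Pz^{-1})-a^2\kappa^2(z^2+z^{-2}),\label{Hill}
\end{gather}
and $i\psi'=H\psi$ with
\begin{equation}
H=H_0+a(Vz+V^\dagger z^{-1}),\quad V=-\tfrac12(\sigma_x+i\delta\sigma_y).
\end{equation}

\subsection{Pinning of the vortices by the frequency}\label{sec:pin}

\noindent\textbf{Lemma 1.} \emph{Let $a>0$.} (a) \emph{The $n$th scalar gap is closed if and only if $P=j\kappa$ with $j\in J_n$.} (b) \emph{For spin $1/2$, $U=\pm1$ implies $P=j\kappa$ for an integer $j$ with $|j|\le2(E+a)$.}

\medskip
\emph{Proof of} (a). A closed gap gives two independent solutions with $u(x+2\pi)=(-1)^nu(x)$. Expand $e^{2a\kappa\cos x}u=\sum_kv_ke^{ikx}$, with $k\in n/2+\mathbb Z$. The second harmonic cancels, leaving
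\begin{multline}
(\mu+2a^2\kappa^2-k^2)v_k+a[(2k-1)\kappa-\bar P]v_{k-1}\\
-a[(2k+1)\kappa+P]v_{k+1}=0 .
\end{multline}
For two solutions, $C_k=v_k\tilde v_{k+1}-v_{k+1}\tilde v_k$ satisfies
\begin{equation}
[(2k+1)\kappa+P]\,C_k=-[(2k-1)\kappa-\bar P]\,C_{k-1}.
\end{equation}
If no bracket vanishes, independence gives $C_k\neq0$, and $|C_k/C_{k-1}|\to1$ as $k\to\infty$. This contradicts the exponential decay of the Fourier coefficients of an analytic function. Hence $P=j\kappa$ with $j\equiv n+1\pmod2$.

For $\kappa=0$ this means $\mathcal V=0$, and all gaps are closed. For $j=0$ the potential has period $\pi$, so the odd gaps are closed. Otherwise a shift of $x$ by $\pi$ lets us take $j\ge1$. With $x=2y$ and $g=-2a\kappa$, Eq.~\eqref{Hill} is the eigenvalue problem of the Whittaker-Hill operator
\[
-\partial_y^2-4gj\cos2y-2g^2\cos4y .
\]
For real $g\ne0$, consider its periodic eigenvalues if $j$ is odd and its antiperiodic ones if $j$ is even. The first $j$ of them are simple and all the others are double~\cite{Magnus,DM1,Hemery}. Thus the $n$th gap is closed exactly when $n>j$.

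\emph{Proof of} (b). Put $\rho_\pm=\sqrt{(1\pm\delta)/2}$, $e_1=(\rho_+,\rho_-)^T$ and $e_2=(\rho_-,\rho_+)^T$. These vectors are independent because $\delta\ne0$. The function $\phi=e^{ia\eta\sin x}\psi$ evolves with
\begin{equation}
H-a\eta\cos x=H_0-a\left(e^{ix}e_2e_1^T+e^{-ix}e_1e_2^T\right).
\end{equation}
If $U=\pm1$, every solution has an expansion $\phi=\sum_k\phi_ke^{ikx}$, with $k$ integer or half-integer according to the sign. Define $X_k=e_1^T\phi_k$ and $Y_k=e_2^T\phi_k$. Then
\[
(k+H_0)\phi_k=a(X_{k-1}e_2+Y_{k+1}e_1).
\]
Projecting on the dual basis $(\rho_+,-\rho_-)/\delta$, $(-\rho_-,\rho_+)/\delta$ gives
\begin{align}
(k+s\delta m_\perp-\eta p_x)X_k+(\bar P-k\eta)Y_k&=a\delta^2Y_{k+1},\notag\\
(k-s\delta m_\perp-\eta p_x)Y_k+(P-k\eta)X_k&=a\delta^2X_{k-1}.
\end{align}
In the order $\dots,X_{k-1},Y_k,X_k,Y_{k+1},\dots$ this is a Hermitian tridiagonal system. Its links are $-a\delta^2$ and $P-k\eta$.

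Suppose no link vanishes. For two independent solutions, the product of a link and the Wronskian across it has constant nonzero modulus along the chain. This is impossible for exponentially decaying sequences. Hence $P=k\eta=j\kappa$, with $j=2k$. If $\eta=0$ we can take $j=0$.

If $\eta>0$, exactly one link vanishes and the chain splits in two. Each half has at most one independent solution, so each has exactly one. One solution is supported on $k\ge j/2$ and the other on $k\le j/2$. For a normalized solution $\phi^\dagger\phi=1$ at all $x$, so the term $a\eta\cos x$ averages to zero and
\begin{equation}
\sum_kk|\phi_k|^2=-\frac1{2\pi}\int_0^{2\pi}\psi^\dagger H\psi\,dx .
\end{equation}
The right side has modulus at most $E+a$. Applying this to both solutions gives $|j|\le2(E+a)$. \hfill$\square$

\subsection{Control of the vortices by the absorbed photons}\label{sec:weak}

For small $a$ the frozen problem reduces to two resonant modes. Write it as an eigenvalue problem for $K_0+K_1$ with eigenvalue $\epsilon$.

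For scalars, $K_0=-\partial_x^2$, $K_1=\mathcal V$ and $\epsilon=\mu$. The resonant modes, labeled $+$ and $-$, are $z^{n/2}$ and $z^{-n/2}$.

For spinors, put $\psi=e^{-i\epsilon x}\Phi$ with $\Phi$ periodic. Then $K_0=H_0-i\partial_x$ and $K_1=H-H_0$. The resonant modes are $|+\rangle z^n$ and $|-\rangle$, with eigenvalues $E-n$ and $-E$. They are separated from the rest of the spectrum when $|2E-n|<1$.

Let $\mathcal P$ project on the two modes and let $R=(1-\mathcal P)(\epsilon-K_0)^{-1}$. An eigenvector with a nearby eigenvalue is determined by its resonant components $d=(d_+,d_-)$. The remaining components are $O(a|d|)$, and
\begin{equation}\label{Fesh}
\epsilon d=Td,\qquad T=\mathcal PK_0+\mathcal PK_1\sum_{r\ge0}(RK_1)^r\mathcal P .
\end{equation}
The series converges for small $a$, and $T$ is Hermitian and analytic in $a$ and $\epsilon$. Each power of $a$ shifts the Fourier index by at most one. Therefore
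\begin{equation}\label{Tpm}
T_{+-}=a^n[G+O(a)],
\end{equation}
where $G$ collects the terms in which photons are only absorbed. It is continuous in the parameters. We denote its value at exact resonance by $G_n^s$.

\medskip\noindent\textbf{Lemma 2.} \emph{With $Q_k(X)=\prod_{j\in J_k}(X-j\kappa)$,}
\begin{equation}\label{prod}
G_n^0=\frac{Q_n(P)}{[(n-1)!]^2},\qquad
G_n^{\pm1}=\frac{Q_{n-1}(P)\,\langle+|V|-\rangle}{[(n-1)!]^2}.
\end{equation}
\emph{On a curve whose projection avoids $(j\kappa,0)$ for $j\in J_{n_s}$, $G_n^s$ is nonzero and its winding number is the right side of Eq.~\eqref{law}.}

\medskip
\emph{Proof.} Let $\theta=z\,d/dz$ and $L_X=\theta^2-n^2/4+Xz-\kappa^2z^2$. There is a unique $F=\sum_{r=0}^{n-1}f_rz^{r-n/2}$ with $f_0=1$ and
\begin{equation}\label{Frob}
L_XF=g(X)z^{n/2}+O(z^{n/2+1}).
\end{equation}
Its coefficients obey $r(n-r)f_r=Xf_{r-1}-\kappa^2f_{r-2}$, and $g=Xf_{n-1}-\kappa^2f_{n-2}$. For $X=P$ this recursion generates the absorption terms of Eq.~\eqref{Fesh}, so $G_n^0=g(P)$.

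The coefficients $\tilde f_r$ of $e^{\kappa z}F$ obey the two-term recursion
\[
r(n-r)\tilde f_r=[X-(2r-1-n)\kappa]\tilde f_{r-1},\qquad 1\le r<n,
\]
and $g=[X-(n-1)\kappa]\tilde f_{n-1}$. Hence $g(X)=Q_n(X)/[(n-1)!]^2$.

For spinors at $E=n/2$, define $f_0=|-\rangle$ and $f_r=(r-n/2-H_0)^{-1}Vf_{r-1}$. Then $G_n^s=\langle+|Vf_{n-1}$, and
\begin{equation}
(\theta-H_0-zV)F=-Vf_{n-1}z^{n/2}.
\end{equation}
Apply $\theta+H_0+zV$ to both sides. Using $\{H_0,V\}=-P$, $V^2=\kappa^2$ and $n/2+H_0=n|+\rangle\langle+|$, we obtain
\begin{equation}
L_{P-V}F=-nG_n^s|+\rangle z^{n/2}+O(z^{n/2+1}).
\end{equation}
This is Eq.~\eqref{Frob} with the matrix $X=P-V$. The eigenvalues of $V$ are $\pm\kappa$, so
\[
Q_n(P-V)=Q_{n-1}(P)\,(P-nV),
\]
which extends to $\kappa=0$ by continuity. The matrix element between $\langle+|$ and $|-\rangle$ gives Eq.~\eqref{prod}.

Each factor $P-j\kappa$ has winding number $W_j\sgn\delta$. For the remaining factor, the free eigenvectors give
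\begin{gather}
\langle+|V|-\rangle=-\frac{E+m_\perp}{4E}\left[1+s\delta-(1-s\delta)\xi^2\right],\notag\\
\xi=\frac{p_x-isp_y}{E+m_\perp},\qquad|\xi|<1 .
\end{gather}
For $s\delta>0$ the bracket has positive real part and does not wind. For $s\delta<0$ it vanishes at $\xi=\pm[(1-|\delta|)/(1+|\delta|)]^{1/2}$. The map
\[
\xi\mapsto\frac{2\xi}{1+|\xi|^2}=\frac{p_x+ip_y\sgn\delta}{E}
\]
is an orientation-preserving homeomorphism of the unit disk, and it sends these zeros to $\pm\eta$. Since $\eta E=n\kappa$ at resonance, the bracket contributes $(W_n+W_{-n})\sgn\delta$. This enlarges $J_{n-1}$ to $J_{n+1}$. \hfill$\square$

\subsection{Vortices of electron-positron pairs}\label{sec:spinor}

We prove Theorem 1 in four steps.

\emph{Step 1: the Floquet state.} By Lemma 1(b) and (ii), $U\ne\pm1$ for $0<\tau<1$. By (i) the same holds at $\tau=0,1$. So $U\in SU(2)$ always has one eigenvalue $e^{i\vartheta}$ in the open upper half plane and its conjugate in the lower one.

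At zero field, $|\mp\rangle$ has the eigenvalue $\exp(\pm2\pi iE/\omega)$. By (i), $\sin(2\pi E/\omega)$ has opposite signs at the two ends of the pulse. The eigenvector that starts as $|-\rangle$ therefore ends proportional to $|+\rangle$. Let $\Pi(x,\tau)$ project on the corresponding frozen solution. It is $2\pi$-periodic in $x$ and satisfies $\partial_x\Pi+i[h,\Pi]=0$, where $h=H/\omega$.

\emph{Step 2: adiabatic following.} We seek a periodic Hermitian $\Pi_1$ with
\begin{equation}
\partial_x\Pi_1+i[h,\Pi_1]=-\partial_\tau\Pi .
\end{equation}
Use the two frozen Floquet solutions as a basis. The diagonal elements of $\partial_\tau\Pi$ vanish because $\Pi$ is a projector, so we take $\Pi_1$ off-diagonal. Its off-diagonal element has a prescribed $x$ derivative and must acquire the factor $e^{\pm2i\vartheta}\neq1$ over one cycle. This determines it uniquely, and $\Pi_1$ is continuously differentiable in $\tau$. Along the true solution,
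\begin{equation}
\frac d{dx}\,\psi^\dagger\Big(\Pi+\frac{\Pi_1}{2\pi N}\Big)\psi=\frac{\psi^\dagger(\partial_\tau\Pi_1)\psi}{(2\pi N)^2}.
\end{equation}
Integration gives $\psi^\dagger\Pi\psi=1-O(1/N)$ throughout the pulse, uniformly on $\mathcal C$. At the end of the pulse this is $|c|^2=1-O(1/N)$.

\emph{Step 3: the phase.} Parallel transport in $\tau$ gives a unit vector $v(\tau,\bp)$ in the range of $\Pi(0,\tau)$. It is continuous on $[0,1]\times\mathcal C$, with
\[
v(0,\bp)=|-\rangle,\qquad v(1,\bp)=e^{i\chi(\bp)}|+\rangle .
\]
Propagate $v(\tau,\bp)$ with the frozen equation from phase $0$ to phase $x=2\pi N\tau$, and take its overlap with the true solution at that phase. For large $N$ this overlap never vanishes, by Step 2. It equals $1$ at $\tau=0$, so it has zero winding on $\mathcal C$ for every $\tau$. At $\tau=1$ it equals $e^{2\pi iNE/\omega}e^{-i\chi}c$. Hence $l$ is the winding number of $e^{i\chi}$.

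Now replace $a(\tau)$ by $b\,a(\tau)$, with $0<b\le1$. Step 1 holds for every $b$, since the pinned points do not move. Thus $e^{i\chi}$ varies continuously with $b$, and its winding number can be computed at small $b$.

\emph{Step 4: weak field.} Let $\tau_*(\bp)$ be the point where $2E=n\omega$. For small $b$, the followed solution is one of the two described by Eq.~\eqref{Fesh}. We normalize it by $\Phi(0)=v$, so that $d_-=1$ at $\tau=0$ and $d_+=e^{i\chi}$ at $\tau=1$.

By (ii) and Lemma 2, $G_n^s\ne0$ on $\mathcal C$. We can therefore fix a small $\Delta>0$ such that, for all small $b$, the ratio $T_{+-}/[(ba)^nG_n^s]$ is close to $1$ in the window $|\tau-\tau_*|\le\Delta$. There neither component of $d$ can vanish, because the other would then vanish too. Moreover,
\begin{equation}\label{ratio}
d_+/d_-=T_{+-}/(\epsilon-T_{++}),
\end{equation}
with a real nonzero denominator.

Outside the window the two modes are detuned. For small $b$ the eigenvector is then dominated by $d_-$ before the window and by $d_+$ after it. Consequently $d_-\ne0$ on $[0,\tau_*]$ and $d_+\ne0$ on $[\tau_*,1]$. At $\tau_*$, therefore, $d_-$ has zero winding and $d_+$ has the winding of $e^{i\chi}$. By Eq.~\eqref{ratio} this is the winding of $G_n^s$, and Lemma 2 completes the proof. \hfill$\square$

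\subsection{Vortices of scalar pairs}\label{sec:scalar}

Choose a reference frequency $\Omega>0$ and put $\zeta=\Omega u+i\dot u$. A real propagator $\mathcal U$ acts as
\begin{equation}
\zeta\mapsto\alpha\zeta+B\bar\zeta,\qquad|\alpha|^2-|B|^2=1 .
\end{equation}
When $\Omega$ is the asymptotic energy, $c=B$ up to a dynamical phase. Since $\tr\mathcal U=2\operatorname{Re}\alpha$, we have $B\ne0$ whenever $|\tr\mathcal U|\ge2$ and $\mathcal U\ne\pm1$. Also $B\neq0$ whenever $\|\mathcal U\|$ is large enough, for $\Omega$ in a fixed compact range.

\emph{Proof of Theorem 2} (a). We allow $a$ and $\omega$ to vary along $\mathcal C$, as this is needed in part (b). By the Cayley-Hamilton theorem, $B(U^N)$ is a nonzero real multiple of $B(U)$ inside a gap. It suffices to treat $N=1$.

Deform $\lambda$ to the edge $\lambda_n^+$ and $\Omega$ to $n/2$. Then reduce $a$ to a small value, keeping $\bp_\perp$ fixed and staying on the edge. By Lemma 1(a) the gap stays open. Hence $B\ne0$ throughout, and its winding number does not change.

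At the edge there is a real eigenfunction, for which $d_-=\bar d_+$. Equation~\eqref{Fesh} reads $(\mu-T_{++})d_+=T_{+-}\bar d_+$. So $d_+/\bar d_+$ is a real multiple of $T_{+-}=a^n[G_n^0+O(a)]$. The initial data of the eigenfunction are $\zeta=n\,d_+[1+O(a)]$, and they are fixed by $(-1)^nU$. Writing $(-1)^n\alpha=1+i\varrho$, with $\varrho$ real, we find
\begin{equation}
(-1)^nB=-i\varrho\,\zeta/\bar\zeta .
\end{equation}
Here $\varrho\ne0$ because $B\ne0$. Thus $B$ winds as $G_n^0$ does, and Lemma 2 applies.

\emph{Proof of} (b). Let $\mathcal U(\tau'',\tau')$ be the true propagator. Uniformly in the momentum and the endpoints,
\begin{align}
\ln\|\mathcal U(\tau'',\tau')\|&\le N\int_{\tau'}^{\tau''}\Gamma\,d\tau+o(N),\label{up}\\
\ln\|\mathcal U(\tau_2,\tau_1)\|&\ge N\int_{\tau_1}^{\tau_2}\Gamma\,d\tau-o(N).\label{low}
\end{align}
To obtain Eq.~\eqref{up}, note that the Cayley-Hamilton theorem gives $\|U^k\|\le\mathrm{const}\cdot k\,e^{k\Gamma}$. The true propagator over $k$ cycles differs from $U^k$ by $o(1)$ as $N\to\infty$. Multiply such blocks, let $N\to\infty$, and then let $k\to\infty$.

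To obtain Eq.~\eqref{low}, use the frozen eigenvectors as a moving basis. On $[\tau_1,\tau_2]$ they are continuous and uniformly independent, and $\Gamma$ is bounded below by a positive constant. One cycle acts as $\pm\operatorname{diag}(e^\Gamma,e^{-\Gamma})+o(1)$. This preserves the cone in which the first component is the larger one, and multiplies that component by $e^{\Gamma+o(1)}$ in modulus.

A unimodular $2\times2$ matrix has the same norm as its inverse. Equations~\eqref{dom}, \eqref{up} and \eqref{low} therefore show that $\|\mathcal U(\tau'',\tau')\|$ grows exponentially with $N$, uniformly for $\tau'\le\tau_1$ and $\tau''\ge\tau_2$. We now make three deformations:
\begin{enumerate}
\item Move the endpoints from $(0,1)$ to $(\tau_1,\tau_2)$.
\item Evaluate $a$ and $\omega$ at $\tau_1+r(\tau-\tau_1)$, with $r$ decreasing from $1$ to $0$.
\item Move the endpoints of the resulting frozen evolution back to $(0,1)$.
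\end{enumerate}
During the last two, the frozen parameters stay inside the gap, so the cone argument still applies. For large $N$ the norm is therefore large, and $B\ne0$, throughout. The final propagator is $U^N$, to which part (a) applies. \hfill$\square$

The proof is unchanged by a constant carrier phase. It also tolerates a correction to $\bA$ that vanishes at both ends and tends to zero uniformly as $N\to\infty$. It thus includes the field of Ref.~\cite{Fan}, where a $\sin^4$ envelope multiplies the electric field.

Condition~\eqref{dom} holds whenever $\Gamma$ is positive on a single interval of $\tau$, on which $\bp\in Z_n$. One takes for $\tau_1$ and $\tau_2$ the points where $\int_0^\tau\Gamma$ reaches $1/8$ and $7/8$ of its total. We give three classes of pulses to which part (b) applies.

\emph{Flat-top pulses of any strength.} Every curve in the zone $Z_n$ of the plateau satisfies Eq.~\eqref{dom} once the ramps occupy a small enough fraction of the pulse.

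\emph{Weak chirped pulses.} Assume (i), (ii) and $d\omega/d\tau\ne0$, with envelope $b\,a(\tau)$. By the min-max principle, $\lambda_n^\pm-n^2\omega^2/4$ has Lipschitz constant $O(b)$ in $\tau$. For small $b$ both edges are monotonic and no other zone is met, so the resonance is a single interval.

\emph{Weak unchirped pulses with one maximum.} Let $n\ge3$ and $\omega<2m$, and let $\mathcal C$ lie in $Z_n$ at the peak amplitude $a_0$. By Eq.~\eqref{Fesh}, $\bp\in Z_n$ exactly when the two quantities $\mu-T_{++}\pm|T_{+-}|$ have opposite signs. The second-order term of $T_{++}$ is $2a^2|P|^2/(n^2-1)$. At fixed $\bp$, both quantities therefore have the $a$ derivative
\begin{equation}
a\left[1+\delta^2-\frac{4|P|^2}{n^2-1}+O(a_0)\right].
\end{equation}
This is positive for small $a_0$, because $|P|^2\le n^2/4-m^2+O(a_0^2)$ and $m>1/2$. No other zone is met, so the resonance is again a single interval. This case includes the $\sin^4$ envelope.

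\subsection{Control of the vortices by the ellipticity}

Consider a ring that surrounds the origin once counterclockwise and crosses the major axis only at $p_x=\pm\rho$. Equation~\eqref{law} becomes
\begin{equation}\label{count}
l=\sgn\delta\cdot\#\Big\{j\in J_{n_s}:\ |j|\,\omega\sqrt{1-\delta^2}<2\rho\Big\}.
\end{equation}
For $|\delta|=1$ all vortices sit on the axis and $l=n\sgn\delta-s$. This is the rule of Refs.~\cite{Fan,Fan2,Jiang,Wang}, now proved in the tunneling regime as well for the pulses above. As $|\delta|$ decreases, the vortices move apart and leave the ring in pairs. The full charge survives exactly when
\begin{equation}
(n_s-1)\,\omega\sqrt{1-\delta^2}<2\rho .
\end{equation}

For electron-positron pairs take the circle of radius $\rho=p_n=(n^2\omega^2/4-m_\perp^2)^{1/2}$. If $p_n$ is not an integer multiple of $\kappa$, it satisfies (i) and (ii) for every sufficiently small chirp across $\omega$. This radius contains the bare mass, so the threshold ellipticities do not depend on the field strength.

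For scalar pairs the ring moves with the intensity, but the shift is bounded. For $p_\perp>a$, the potential $|\bp_\perp-e\bA|^2$ increases along each ray and lies between $(p_\perp-a)^2$ and $(p_\perp+a)^2$. If $p_n>2a$, the gap center therefore equals $m_\perp^2$ on a ring whose radius stays within $a$ of $p_n$. This ring lies in $Z_n$ unless it meets a pinned point. Since $\eta<1$, we have $p_n-a>(n-1)\kappa$ for large $n$. So at any strength and any $\delta\neq0$, all sufficiently high rings carry the full charge $n\sgn\delta$.

\begin{table}[t]
\caption{Charge of the four-photon ring from Eq.~\eqref{count}, for $\omega=0.55m$, $p_z=0$ and $\rho=p_4\approx0.458m$. The thresholds are rounded. The rows $s=\pm1$ hold at any strength for small chirp. The row $s=0$ is the weak-field limit.}\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcccc}
$\delta$ & $(0,0.55)$ & $(0.55,0.83)$ & $(0.83,0.91)$ & $(0.91,1]$\\
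\hline
$s=+1$ & 1 & 3 & 3 & 3\\
$s=0$ & 2 & 2 & 4 & 4\\
$s=-1$ & 1 & 3 & 3 & 5
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab} evaluates the law at the frequency used in Ref.~\cite{Fan}. At the amplitude $a=m/11$ of that work, the bound $|\rho-p_4|\le a$ gives a scalar charge of exactly $4$ for $\delta\ge0.90$ and exactly $2$ for $0<\delta\le0.74$, for the pulses of Theorem 2. Below $\delta=10/11$, the two spin states of the electron-positron pair carry the same charge.

\section{Summary}\label{sec:summary}

We have derived an exact law, Eq.~\eqref{law}, for the topological charge of scalar and electron-positron pairs at any nonzero ellipticity and any field strength. The photon number and the spin fix how many unit vortices belong to a resonance. The frequency and the ellipticity fix their positions. The charge of a ring counts only the vortices it encloses, and so it can be smaller than the circular-polarization value.

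The results have three limitations. Backreaction is neglected, although the occupations reached in long pulses are large. The electron-positron theorem requires a chirp, and the scalar theorem for smooth pulses requires one dominant resonance. Finally, we have not estimated the number of cycles needed for smooth pulses, and it grows as the field weakens. Short smooth pulses with small occupation, such as the 20-cycle example of Ref.~\cite{Fan}, are therefore not covered by the proofs. For them Table~\ref{tab} is a prediction that remains to be tested.

\end{document}
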